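\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Three massive fermion families and a neutrino dark energy\\ attractor in the two measures theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the two measures theory a single primordial fermion is known to split, at high density, into two states of constant mass. The third family has been attributed to a conjectured condensate. We show that three states of constant mass appear at the classical level if the left and right kinetic terms couple differently to the two measures. No field is added. Three is the largest number allowed when the action is linear in the measures. Every spectrum $0<m_1<m_2<m_3$, including that of $e,\mu,\tau$, is obtained for an essentially unique choice of parameters, and the dilaton force is suppressed for all three families. In an open region of parameters the lightest neutrino passes continuously, as it is diluted, into a Cosmo-Low Energy Physics (CLEP) state. We prove that this state attracts all expanding flat homogeneous solutions on that branch, for every dilaton coupling and for relativistic as well as cold neutrinos. The masses are fitted rather than predicted, and the family results concern one type of fermion at a time.
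\end{abstract}

\section{Introduction}

The Standard Model takes both the number of fermion families and their masses as input. Guendelman and Kaganovich proposed that the families are different states of one ``primordial'' field in the Two Measures Theory (TMT) \cite{GKa,GKb}. They also proposed that the primordial neutrino has, at very low density, a further state which acts as dark energy \cite{GK}.

Their mechanism produces two constant masses, and these can be fitted to $m_\mu/m_e$. The third solution is singular. Its mass grows as the cube root of the fermion density, and a condensate was invoked to turn it into a particle \cite{GKb,GK}. Later treatments retain the two constant solutions \cite{GK06,GK12}. The recent two-measure Standard Model \cite{K25} obtains the observed masses from three separate generations of fields, each with its own parameters. To our knowledge, three constant masses have not been derived from one primordial field.

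In the dark sector, the CLEP state was described by a particular late time solution for cold neutrinos, with dilaton coupling $\alpha=\sqrt{3/8}$ \cite{GK,GK06}; see also the review \cite{Krev}. Its energy density is lower than that of the fermion vacuum \cite{GK05}. Reference \cite{GK} only suggests how ordinary neutrinos might reach it. The branches followed from high to low density in Ref.~\cite{GK12} end in the ordinary vacuum.

The models of Refs.~\cite{GKb,GK} couple all fermion kinetic terms to the measures in the same way. As noted in Ref.~\cite{GKb}, this is a simplifying choice. No symmetry requires it, since left and right fields belong to different gauge representations. Our main result is that {\em without this choice the equation for the families is cubic, and its three roots can carry any three distinct masses.} The same change gives a model in which {\em the passage from the lightest neutrino to the CLEP state follows from the equations of motion.}

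We use the standard TMT action \cite{GK99},
\begin{equation}
S=\int L_1\Phi\,d^4x+\int L_2\sqrt{-g}\,d^4x,\qquad
\Phi=\varepsilon^{\mu\nu\alpha\beta}\varepsilon_{abcd}\,
\partial_\mu\varphi_a\partial_\nu\varphi_b\partial_\alpha\varphi_c\partial_\beta\varphi_d ,
\label{S}
\end{equation}
where $L_{1,2}$ do not contain the scalars $\varphi_a$. The vierbein and the spin connection are varied independently. The ratio $\zeta=\Phi/\sqrt{-g}$ has no dynamics of its own and is fixed by an algebraic constraint. As in the papers above, gravity and $\zeta$ are classical, and fermion bilinears are replaced by their mean values.

\section{Gauge and scale invariant model with chiral couplings to the measures}

We write the action for the primordial electron. Any other type of fermion enters in the same way, with its own singlet and Yukawa parameters. The integrand of (\ref{S}) is
\begin{align}
&e^{\alpha\phi/M_p}(\Phi+b\sqrt{-g})\Big[-\frac1\kappa R(\omega,e)+\frac12(\partial\phi)^2+|DH|^2\Big]+\sqrt{-g}\,L_{gauge}\nonumber\\
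&-e^{2\alpha\phi/M_p}\big[\Phi V_1(H)+\sqrt{-g}\,V_2(H)\big]\nonumber\\
&+e^{\alpha\phi/M_p}\big[(\Phi+k_L\sqrt{-g})L^{kin}_{L}+(\Phi+k_R\sqrt{-g})L^{kin}_{R}\big]\nonumber\\
&-e^{\frac32\alpha\phi/M_p}\big[(\Phi+h\sqrt{-g})f\,\overline L_LHE_R+h.c.\big].
\label{action}
\end{align}
Here $M_p$ is the reduced Planck mass, $\alpha>0$, and $b,k_L,k_R,h$ are real. The kinetic terms of the doublet and of the singlet have the Hermitian form
\[
L^{kin}_\chi=\frac i2e^\mu_a\big[\overline\psi_\chi\gamma^a\nabla_\mu\psi_\chi-(\nabla_\mu\overline\psi_\chi)\gamma^a\psi_\chi\big],\qquad\chi=L,R .
\]
The model of Ref.~\cite{GK} is the case $k_L=k_R$. For any $k_L,k_R$ the action has $SU(2)\times U(1)$ invariance and the global scale symmetry of Ref.~\cite{G99}:
\[
e^a_\mu\to e^{\theta/2}e^a_\mu,\quad \Phi\to e^{2\theta}\Phi,\quad
\phi\to\phi-M_p\theta/\alpha,\quad \psi\to e^{-\theta/4}\psi .
\]
We hold the Higgs field at a common stationary point $\upsilon$ of $V_1$ and $V_2$. These are then constants, and we put $\mu=|f|\upsilon/\sqrt2$.

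Where $\Phi\neq0$, variation of $\varphi_a$ gives $L_1=M^4$, with an integration constant that we take positive. This equation and the remaining field equations are exactly the Euler--Lagrange equations of $S-M^4\int\Phi\,d^4x$, with $\Phi$ treated as an independent field. We may therefore change variables in the latter action, provided that $\zeta$ is kept and varied.

Call $\zeta$ {\em admissible} if
\begin{equation}
\zeta+b>0,\qquad(\zeta+k_L)(\zeta+k_R)>0 .
\label{adm}
\end{equation}
Let $\sigma=\pm1$ be the common sign of $\zeta+k_L$ and $\zeta+k_R$. The Einstein frame is defined by
\begin{equation}
\tilde e^a_\mu=\sigma\,e^{\frac12\alpha\phi/M_p}(\zeta+b)^{1/2}e^a_\mu,\qquad
\psi'_\chi=e^{-\frac14\alpha\phi/M_p}\frac{|\zeta+k_\chi|^{1/2}}{(\zeta+b)^{3/4}}\,\psi_\chi .
\label{frame}
\end{equation}
The fermion kinetic terms are odd in the vierbein, while all other terms are even. Hence both chiralities acquire the canonical sign for either value of $\sigma$. We use the resulting action on both admissible intervals. The case $\sigma=-1$ is already needed in Ref.~\cite{GK}, where the fitted muon has $\zeta+k<0$.

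Derivatives of the real factors in (\ref{frame}) cancel in the Hermitian kinetic terms. Omitting the Higgs and gauge field terms, the Lagrangian that multiplies $\sqrt{-\tilde g}$ becomes
\begin{equation}
-\frac1\kappa R(\omega,\tilde e)+\frac12(\partial\phi)^2+L^{kin}_L(\psi')+L^{kin}_R(\psi')
-W(\phi,\zeta)-m(\zeta)\,\overline{\psi'}\psi' ,
\label{LE}
\end{equation}
with
\begin{equation}
W=\frac{\zeta U+V_2}{(\zeta+b)^2},\qquad U=V_1+M^4e^{-2\alpha\phi/M_p},
\label{W}
\end{equation}
\begin{equation}
m(\zeta)=\frac{\mu\,(\zeta+h)}{\sqrt{(\zeta+b)(\zeta+k_L)(\zeta+k_R)}} .
\label{m}
\end{equation}
The physical mass is $|m|$. The gauge couplings do not depend on $\zeta$. Neither does the Planck suppressed contact term produced by torsion, which we neglect.

Put $\mathcal S=\overline{\psi'}\psi'$. Variation of $\zeta$ and $\phi$ gives
\begin{equation}
W_\zeta+m'(\zeta)\,\mathcal S=0,\qquad
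W_\zeta=\frac{U(\zeta_0-\zeta)}{(\zeta+b)^3},\qquad \zeta_0=b-\frac{2V_2}{U},
\label{con}
\end{equation}
\begin{equation}
\Box\phi=-W_\phi=\frac{2\alpha}{M_p}\,\frac{\zeta}{(\zeta+b)^2}\,M^4e^{-2\alpha\phi/M_p}.
\label{dil}
\end{equation}
For $k_L=k_R$, Eq.~(\ref{con}) multiplied by $\zeta+b$ is the constraint of Ref.~\cite{GK}, whose function $F$ equals $-(\zeta+b)m'$. Equations (\ref{W}) and (\ref{dil}) agree with Refs.~\cite{GK06,GK12}. The constraint has the same form as the stationarity condition in models of mass varying neutrinos \cite{FNW}, but here it is exact.

\section{Three families in normal particle physics conditions}

At laboratory densities the fermion energy density is far larger than $W$, and the constraint for one type of fermion reduces to $m'(\zeta)=0$. Following Refs.~\cite{GKa,GK}, we call an admissible root $\zeta_j$ of this equation a {\em family}. For $\zeta=\zeta_j$ the fermion obeys the ordinary Dirac equation with mass $m_j=|m(\zeta_j)|$.

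Let $k_+$ and $k_-$ be the larger and the smaller of $k_L,k_R$. Put
\[
z=\zeta+h,\qquad d_0=b-h,\qquad d_\pm=k_\pm-h,
\]
\[
P(z)=(z+d_0)(z+d_+)(z+d_-)=z^3+s_1z^2+s_2z+s_3 .
\]
Then $m=\mu z/\sqrt P$ and
\begin{equation}
m'=-\frac{\mu\,C}{2P^{3/2}},\qquad C(z)=zP'-2P=z^3-s_2z-2s_3 .
\label{C}
\end{equation}
It is convenient to use also $G=P/z^2=\mu^2/m^2$, for which $G'=C/z^3$. When $k_L=k_R=k$, one root of $C$ lies at the singular point $\zeta=-k$. This is why only two constant solutions were found before.

\medskip\noindent{\bf (I) Number of families.}
{\em The model has exactly three families if and only if}
\begin{equation}
b>k_+>h>k_-\qquad\text{\em and}\qquad s_2^3>27s_3^2 .
\label{three}
\end{equation}
{\em Otherwise it has at most two. Allowing a complex Yukawa factor, or arbitrary linear combinations of $\Phi$ and $\sqrt{-g}$ in the gravitational and fermion terms, never gives more than three.}

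\medskip
Suppose that $C$ has three distinct admissible roots. Its discriminant is $4(s_2^3-27s_3^2)$, which gives the second condition. A multiple zero of $P$, or a zero of $P$ at $z=0$, would be an inadmissible root of $C$. So $P$ has simple nonzero zeros $\pi_1<\pi_2<\pi_3$.

On $(\pi_2,\pi_3)$ we have $P<0$. If this interval did not contain $0$, Rolle's theorem applied to $G$ would give an inadmissible root of $C$ in it. Hence $\pi_2<0<\pi_3$. Rolle's theorem now gives a root in $(\pi_1,\pi_2)$, and $z+d_0>0$ holds there only if $\pi_1=-d_0$. Thus $d_0>d_+>0>d_-$, which is the first condition.

Conversely, assume (\ref{three}). The roots of $C$ are real and distinct, with sum $0$ and product $2s_3<0$. We can write them as
\begin{equation}
z_1=p,\qquad z_2=q,\qquad z_3=-(p+q),\qquad0<p<q .
\label{roots}
\end{equation}
By Rolle's theorem the negative root lies in $(-d_0,-d_+)$, so it is admissible with $\sigma=-1$. The inequality $s_2>0$ reads $|d_-|(d_0+d_+)<d_0d_+$. It implies $|d_-|<d_+$, hence $s_1>0$, hence $P'>0$ for $z>0$. For $0<z\le|d_-|$ we have $P\le0$, and so $C=zP'-2P>0$. Therefore $p,q>|d_-|$, and these two roots are admissible with $\sigma=+1$.

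In the more general case $|m|^2=Q/P$, where $Q\ge0$ has degree at most two and $P$ is a product of three real factors of degree at most one. Admissibility still requires $P>0$. Unless $|m|$ is constant, in which case there is no splitting, the families are among the zeros of the nonzero polynomial $Q'P-QP'$.

If $\deg P\le2$, this polynomial has degree at most two. If $\deg P=3$, it has degree at most four and equals $-QP'$ at the zeros of $P$. Either it vanishes at one of those zeros, or it alternates in sign on them. In the second case it has a zero in the bounded interval on which $P<0$. In both cases one zero is inadmissible, and at most three remain. This proves (I).

The proof also shows that the third family requires $\sigma=-1$. If one imposes $\zeta+k_\chi>0$, as in Ref.~\cite{GK12}, the model (\ref{action}) has at most two families.

\medskip\noindent{\bf (II) Mass spectrum.}
{\em Given $b>k_+$ and any masses $0<m_1<m_2<m_3$, there is exactly one choice of $k_-$, $h$ and $\mu>0$ for which the model has three families with these masses.}

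\medskip
Comparing (\ref{C}) with (\ref{roots}) gives
\begin{equation}
s_2=p^2+pq+q^2,\qquad s_3=-\tfrac12pq(p+q).
\label{s23}
\end{equation}
Put $G_j=G(z_j)$. The monic cubic $P-G_jz^2$ has a double zero at $z_j$ and constant term $s_3$. Therefore
\[
G(z)-G_j=\frac{(z-z_j)^2}{z^2}\Big(z+\frac{s_3}{z_j^2}\Big).
\]
With $r=p/q\in(0,1)$ this yields
\begin{equation}
G_1-G_2=\frac{q(1-r)^3}{2r},\qquad G_2-G_3=\frac{q(2+r)^3}{2(1+r)} .
\label{diff}
\end{equation}
Both differences are positive, so the roots (\ref{roots}) are listed in order of increasing mass. Taking their ratio, we find
\begin{equation}
\frac{m_2^{-2}-m_3^{-2}}{m_1^{-2}-m_2^{-2}}=\frac{r(2+r)^3}{(1+r)(1-r)^3}.
\label{r}
\end{equation}
The right side increases strictly from $0$ to $\infty$ on $(0,1)$. The masses thus determine a unique $r$.

Fix $q>0$ for the moment. Equation (\ref{s23}) determines $s_2$ and $s_3$. The first equation in (\ref{diff}) determines $\mu$, because $G_j=\mu^2/m_j^2$. Since $s_1$ enters $G$ as an additive constant, it is determined by $G_3=\mu^2/m_3^2$. All three masses then have the required values.

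It remains to check that this $P$ has real zeros. Since $s_3<0$, we have $G\to-\infty$ as $z\to0$ from either side, and also as $z\to-\infty$. On the other hand $G(z_3)>0$ and $G(z_1)>0$. So $P$ has two negative zeros and one positive zero. They define $d_0>d_+>0>d_-$, and (\ref{three}) holds.

Finally, $d_0$ and $d_\pm$ are all proportional to $q$. The condition $d_0-d_+=b-k_+$ therefore fixes $q$, and then $h=b-d_0$ and $k_-=h+d_-$. Each step was forced, which proves (II).

For $|d_-|\ll d_+$ the roots are $p\simeq2|d_-|$ and $q\simeq\sqrt{d_0d_+}$, and the masses are
\begin{equation}
m_1\simeq2\mu\sqrt{\frac{|d_-|}{d_0d_+}},\qquad
m_2\simeq\frac{\mu}{\sqrt{d_0}+\sqrt{d_+}},\qquad
m_3\simeq\frac{\mu}{\sqrt{d_0}-\sqrt{d_+}} .
\end{equation}
The charged lepton masses $0.5110$, $105.66$ and $1776.9$ MeV correspond to
\begin{equation}
\frac{k_+-h}{b-h}\simeq0.788,\qquad\frac{k_--h}{b-h}\simeq-1.29\times10^{-6}.
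\end{equation}
The ratio $m_\tau/m_\mu$ needs no small parameter. The lightness of the electron does need one, namely $k_--h$.

\medskip\noindent{\bf (III) Finite density and the fifth force.}
{\em Assume (\ref{three}), and let $U$ range over a bounded set. For large $|\mathcal S|$ the constraint has a unique solution near each $\zeta_j$. Its mass differs from $m_j$ by $O(\mathcal S^{-2})$, and its dilaton charge per unit mass is $O(|\mathcal S|^{-1})$.}

\medskip
The roots of $C$ are simple, so $m''(\zeta_j)\neq0$. Apply the implicit function theorem to $m'+W_\zeta/\mathcal S=0$, with small parameter $1/\mathcal S$. It gives
\begin{equation}
\zeta=\zeta_j-\frac{W_\zeta}{m''\mathcal S}+O(\mathcal S^{-2}),\qquad
m=m(\zeta_j)+\frac{W_\zeta^2}{2m''\mathcal S^2}+O(\mathcal S^{-3}),
\end{equation}
where the derivatives are taken at $\zeta_j$. Since $\zeta_j+b>0$, both $W$ and the source in (\ref{dil}) stay finite. The ratio of the dilaton source to the gravitational source is
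\begin{equation}
\frac{M_p|W_\phi|}{|m\mathcal S|}\simeq
\frac{2\alpha|\zeta_j|}{(\zeta_j+b)^2}\,\frac{M^4e^{-2\alpha\phi/M_p}}{m_j|\mathcal S|}.
\end{equation}
This proves (III). The suppression found in Refs.~\cite{GKa,GK} for two families thus holds for all three.

There are no other high density states of finite mass. Indeed, solving (\ref{con}) for $\mathcal S$ gives
\begin{equation}
\mathcal S=N(\zeta,\phi)\equiv\frac{2U(\zeta_0-\zeta)\,P^{3/2}}{\mu\,(\zeta+b)^3\,C}.
\label{N}
\end{equation}
This function vanishes as $\zeta\to-k_\pm$ and as $\zeta\to\infty$. It can diverge only at the three $\zeta_j$ and at $\zeta=-b$. The last point is the old candidate for the third family. There, for generic parameters, $|m|\propto|\mathcal S|^{1/3}$ and $|W_\phi|\propto(\zeta+b)^{-2}\propto|m\mathcal S|$. That solution is still present, but it has neither a constant mass nor a suppressed fifth force.

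These results do not amount to a complete theory of flavour. As in Ref.~\cite{GK}, they apply where one type of fermion dominates the constraint. We have not treated overlapping types, mixing or quantum corrections. By (II), each type can be fitted with a common $b$ and a common doublet coefficient. However, a family value of $\zeta$ for one type may then violate (\ref{adm}) for another type. This difficulty is absent for a universal $k$, and we have not resolved it.

\section{Very low fermion density: from the lightest family to the CLEP state}

In the fermion vacuum $\zeta=\zeta_0$, and $W$ reduces to the known potential $U^2/[4(bU-V_2)]$. As $\phi\to\infty$ it tends to
\[
\Lambda^{(0)}=\frac{V_1^2}{4(bV_1-V_2)} .
\]

Now let the fermion be the primordial neutrino, with parameters obeying (\ref{three}). Assume also that
\begin{equation}
V_1>0,\quad k_-<0,\quad \zeta_1<\min\Big(b,\;b-\frac{2V_2}{V_1}\Big),\quad
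\Lambda\equiv\frac{V_2+|k_-|V_1}{(b-k_-)^2}>0 .
\label{hyp}
\end{equation}
These conditions define an open set that is compatible with any spectrum in (II). For example, take $h=0$, $V_2=0$ and $V_1>0$. Then $k_-=d_-<0$ and $\zeta_1=p<p+q<d_0=b$. Since $U>V_1$, the conditions (\ref{hyp}) imply $\zeta_0>\zeta_1$ for all $\phi$.

Consider a spatially flat FRW universe with scale factor $a$, containing the dilaton and a collisionless isotropic neutrino gas. Let $d\nu(w)$ be the conserved distribution of comoving momenta, with finite nonzero total weight and finite first moment. With $E=(m^2+w^2/a^2)^{1/2}$, the number density, energy density and scalar density are
\begin{equation}
n=a^{-3}\!\int\! d\nu,\qquad\epsilon=a^{-3}\!\int\! E\,d\nu,\qquad
\mathcal S=\frac{\partial\epsilon}{\partial m}=a^{-3}\!\int\!\frac mE\,d\nu .
\label{gas}
\end{equation}
The pressure $p_\nu\ge0$ satisfies $a\,\partial_a\epsilon=-3(\epsilon+p_\nu)$. The cold gas of Ref.~\cite{GK} is the case $w=0$.

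\medskip\noindent{\bf (IV) The branch of the lightest family.}
{\em For all $\phi$ and all $a>0$ the constraint has exactly one solution in the interval $I=(-k_-,\zeta_1)$, and it is smooth. At fixed $\phi$ it tends to $\zeta_1$ as $a\to0$ and to $-k_-$ as $a\to\infty$.}

\medskip
On $I$ we have $\zeta_3<-k_+<-k_-<\zeta<\zeta_1<\zeta_2$. Hence $C>0$, $m'<0$, $m>m_1$ and $W_\zeta>0$. The function (\ref{N}) is positive, vanishes at the left end of $I$ and diverges at the right end. Its logarithmic derivative is
\begin{align}
\partial_\zeta\ln N={}&\Big[\frac1{\zeta_1-\zeta}-\frac1{\zeta_0-\zeta}\Big]+\frac1{\zeta_2-\zeta}
+\frac32\Big[\frac1{\zeta+k_+}-\frac1{\zeta+b}\Big]\nonumber\\
&+\Big[\frac{3}{2(\zeta+k_-)}-\frac1{\zeta-\zeta_3}\Big],
\label{mono}
\end{align}
and each of the four terms is positive.

The density $\mathcal S$ in (\ref{gas}) satisfies $0<\mathcal S\le n$. It is nondecreasing in $m$, and so nonincreasing in $\zeta$. Therefore $N=\mathcal S$ has exactly one root, which is simple. The limits follow because $m>m_1$ gives $\mathcal S\to\infty$ as $a\to0$, while $\mathcal S\le n\to0$ as $a\to\infty$. This proves (IV).

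To describe the evolution, define the positive constants
\[
\lambda=\frac{1}{M_p}\sqrt{\frac\Lambda3},\qquad B=\frac{|k_-|M^4}{(b-k_-)^2},
\]
\[
A=\frac{(b+k_-)V_1-2V_2}{(b-k_-)^3},\qquad
\gamma=\frac{\mu^2(h-k_-)^2}{(b-k_-)(k_+-k_-)} .
\]

\medskip\noindent{\bf (V) The CLEP attractor.}
{\em For every $\alpha>0$, every initially expanding solution on the branch (IV) exists for all later times. As $t\to\infty$,}
\begin{equation}
e^{2\alpha\phi/M_p}=\frac{4\alpha^2B}{3\lambda M_p^2}\,t+O(\ln t),\qquad
a=a_*\,t^{1/(8\alpha^2)}e^{\lambda t}\,[1+o(1)],
\label{late}
\end{equation}
\begin{equation}
m=\Big(\frac{2\gamma A}{n}\Big)^{1/3}[1+o(1)],
\label{mlate}
\end{equation}
{\em where $a_*>0$ is a constant. The total energy density tends to $\Lambda$, and $\Lambda<\Lambda^{(0)}$.}

\medskip
Set $M_p=1$, $y=e^{-2\alpha\phi}$ and $\mathcal H=\dot a/a$. The total energy density is $\rho=3\mathcal H^2=\frac12\dot\phi^2+W+\epsilon$. The constraint removes the terms with $\dot\zeta$ from its derivative, leaving
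\begin{equation}
\dot\rho=-3\mathcal H\,(\dot\phi^2+\epsilon+p_\nu).
\label{rhodot}
\end{equation}
Since $W_\zeta>0$ on $I$, we have $W\ge W(\phi,-k_-)=\Lambda+By$. It follows that $\mathcal H\ge\lambda$ at all times and that $\rho$ decreases. Hence $\dot\phi$, $y$ and $\mathcal H$ are bounded. By (IV) the equations are smooth for all $\phi$ and $a>0$, so the solution exists for all later times, with $n=O(e^{-3\lambda t})$.

Since $m>m_1$ and $a\to\infty$, Eq.~(\ref{gas}) gives $\mathcal S/n\to1$ and $\epsilon/(mn)\to1$. Near the left end of $I$, the ratio $N/(\zeta+k_-)^{3/2}$ lies between two positive constants, uniformly for bounded $y$. Thus $\zeta+k_-$ is of order $n^{2/3}$, $m$ is of order $n^{-1/3}$, and $\epsilon$ is of order $n^{2/3}$. The field equations become
\begin{align}
\ddot\phi+3\mathcal H\dot\phi&=2\alpha\beta y,\qquad\beta=B+O(e^{-2\lambda t}),\label{e1}\\
3\mathcal H^2&=\Lambda+By+\tfrac12\dot\phi^2+O(e^{-2\lambda t}).\label{e2}
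\end{align}

Equation (\ref{rhodot}) shows that $\int\dot\phi^2dt$ converges, and (\ref{e1}) shows that $\ddot\phi$ is bounded. Therefore $\dot\phi\to0$. The variable $u=\dot\phi/y$ obeys
\begin{equation}
\dot u=-(3\mathcal H-2\alpha\dot\phi)\,u+2\alpha\beta,\qquad\frac{d}{dt}\frac1y=2\alpha u .
\label{u}
\end{equation}
At late times the damping coefficient and the source in the first equation lie between positive constants. The same is then eventually true of $u$. So $1/y$ grows linearly, and $y$, $\dot\phi$ and $\mathcal H-\lambda$ are all $O(1/t)$.

Inserting this in (\ref{u}) gives $\dot u=-3\lambda u+2\alpha B+O(1/t)$, whence $u=2\alpha B/(3\lambda)+O(1/t)$. Integration gives the first formula in (\ref{late}). Equation (\ref{e2}) now yields
\[
\mathcal H=\lambda+\frac{By}{6\lambda}+O(t^{-2})=\lambda+\frac1{8\alpha^2t}+O(t^{-2}\ln t).
\]
The remainder is integrable, which gives the second formula in (\ref{late}) and $\rho\to\Lambda$.

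As $\zeta\to-k_-$ we have $m^2\simeq\gamma/(\zeta+k_-)$, so that $-m'\simeq m^3/(2\gamma)$. Also $W_\zeta\to A$. The constraint then gives (\ref{mlate}). Finally,
\begin{equation}
\Lambda^{(0)}-\Lambda=\frac{(b-k_-)^4A^2}{4(bV_1-V_2)}>0,
\label{gap}
\end{equation}
where $bV_1>V_2$ follows from $b-2V_2/V_1>\zeta_1>-b$. This proves (V).

The inequality (\ref{gap}) is the counterpart of the one known for $k_L=k_R$ \cite{GK,GK05}. At $\alpha=\sqrt{3/8}$, Eq.~(\ref{late}) reproduces the law $a\propto t^{1/3}e^{\lambda t}$ of Ref.~\cite{GK}. The growth of the mass is different: it is $m\propto a$ here, in place of $m\propto a^{3/2}$, because the pole of $m(\zeta)$ has split into two square root singularities.

Statement (V) concerns homogeneous solutions only. For a cold gas at fixed $\phi$, the constraint gives $d(W+mn)/dn=m$. The adiabatic sound speed is therefore $c_s^2=d\ln m/d\ln n$, which by (\ref{mono}) tends to $-1/3$ in the CLEP limit. The same calculation gives $-1/2$ for $k_L=k_R$. This is the instability found by Afshordi, Zaldarriaga and Kohri for mass varying neutrinos \cite{AZK}. Whether a CLEP component survives the resulting clustering remains an open question in both models.

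\end{document}
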